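\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Good access to the crack for Griffith quasiminimizers:\\ a proof in the plane and a counterexample in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Griffith energy with a constant elasticity tensor and a toughness bounded from above and below. In the plane, we prove that the complement of the crack of a quasiminimizer is locally covered by boundedly many John domains, so that the displacement is locally bounded, lies in $SBV^2_{\rm loc}$ and has finitely many traces. All these properties fail in dimension three. For every elasticity tensor, we construct a two-valued toughness and an exact minimizer which is not locally integrable and has a continuum of traces, and for which infinitely many components accumulate at each point of a fractal set.
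\end{abstract}

\tableofcontents

\section{Introduction}

In the variational theory of brittle fracture, a displacement $u$ of a body $\Omega\subset\R^N$ has the energy
\[
\G_\Gamma(u)=\int_\Omega \A e(u):e(u)\,dx+\int_{J_u}\Gamma(x,\nu_u)\,d\HH^{N-1}.
\]
Here $e(u)$ is the symmetric gradient, $\A$ is a constant elasticity tensor, $J_u$ is the jump set, and the toughness $\Gamma$ is a Borel function with values in $[M^{-1},M]$. The classical Griffith energy corresponds to $\Gamma\equiv1$, while a discontinuous $\Gamma$ describes a material with weak interfaces. As displacements cannot be truncated, existence is obtained in the space $GSBD$ \cite{DM,CC}, whose elements need not be integrable. It is a basic question whether minimizers are better than that.

We call $u$ a \emph{minimizer} if $\G_\Gamma(u)\le\G_\Gamma(v)$ whenever $\{u\ne v\}\Subset\Omega$. If $\{u\neq v\}\Subset B=B(x,r)\Subset\Omega$, it then satisfies
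\begin{equation}\label{quasi}
\int_B\A e(u):e(u)+\frac1M\HH^{N-1}(J_u\setminus J_v)\le\int_B\A e(v):e(v)+M\HH^{N-1}(J_v\setminus J_u)+h(r)r^{N-1}
\end{equation}
with $h=0$. In every dimension, \eqref{quasi} with $h$ small implies that the crack $K=\overline{J_u}\cap\Omega$ is Ahlfors-regular \cite{FLS1} and uniformly rectifiable \cite{Lab}. These results do not describe the complement of $K$. In \cite[Section 2]{Lab}, Labourie expressed the expectation that \eqref{quasi} excludes isolated components of $\Omega\setminus K$, accumulation of components, and cusps, at least in low dimensions. Without the elastic term, the corresponding theory in $\R^2$ and $\R^3$ is due to Labourie and Teplitskaya \cite{LT}.

With the elastic term, the closest result is that of Labourie, Lamberti and Lemenant \cite{LLL}, for topological almost-minimizers with $N=2$ and $\Gamma\equiv1$. Following the work of Bonnet and David on the Mumford--Shah functional \cite{BD,Dav}, they construct escape paths and local John domains. They deduce that $u$ is locally bounded, that $u\in SBV^2_{\rm loc}$, and that $u$ has finitely many \emph{traces} (limit values) at each point of $K$. The last property is related to a conjecture of De Giorgi, see \cite{LL}.

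We show that Labourie's expectation is correct in dimension two and false in dimension three. A function satisfying \eqref{quasi} will be called a \emph{quasiminimizer}.

\begin{theorem}\label{main2}
There exist $\alpha_J,\tau>0$ and $n_0$, depending only on $\A$ and $M$, such that the following holds for every quasiminimizer $u$ in $\Omega\subset\R^2$.
\begin{enumerate}[label=(\roman*)]
\item If $x\notin K$, $B(x,\ell)\subset\Omega$ and $h(\ell)\le\tau$, there is a $1$-Lipschitz curve $\gamma\colon[0,\ell]\to\Omega\setminus K$ with $\gamma(0)=x$ and $\dist(\gamma(s),K)\ge\alpha_Js$ for all $s$.
\item If $x_0\in K$, $B(x_0,4r_0)\subset\Omega$, $h(4r_0)\le\tau$ and $r\le r_0$, then $B(x_0,r)\setminus K$ is covered by at most $n_0$ John domains contained in $B(x_0,3r)\setminus K$, with uniform John constants. On each of them the oscillation of $u$ is at most $Cr^{1/2}$, with $C$ independent of $r$.
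\item If $h(0^+)<\tau$, then $u\in L^\infty_{\rm loc}\cap SBV^2_{\rm loc}$, and $u$ has at most $n_0$ traces at each point.
\end{enumerate}
\end{theorem}

Our main result is that none of this survives in the physical dimension, even for exact minimizers.

\begin{theorem}\label{main3}
Let $N=3$ and let $\A$ be any elasticity tensor. There exist a ball $\Omega$, relatively closed sets $\emptyset\ne X_0\subset K\subset\Omega$ and $M>1$ with the following property. If $\Gamma=M^{-1}$ on $K$ and $\Gamma=M$ elsewhere, then $\G_\Gamma$ has a minimizer $u\in GSBD^2(\Omega)$ with crack $K$ such that, for every $x\in X_0$:
\begin{enumerate}[label=(\roman*)]
\item there are components of $\Omega\setminus K$ whose inradii and whose distances to $x$ tend to $0$;
\item neither $u$ nor $\nabla u$ is in $L^p$ on a neighborhood of $x$, for any $p>0$;
\item every vector of the unit ball is a trace of $u$ at $x$.
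\end{enumerate}
There is also a bounded minimizer with the same crack which satisfies (iii).
\end{theorem}

By (i), escape paths do not exist, and by (ii), $u\notin SBD_{\rm loc}$. The mechanism differs from that of De Giorgi's unbounded solution of an elliptic system \cite{DG}. Here the system has constant coefficients and may be isotropic, and $K$ is Ahlfors-regular and uniformly rectifiable.

The theorem has two limitations. The contrast $M$ is large, and the case $N=3$, $\Gamma\equiv1$ remains open; our result shows that it cannot be settled by arguments which, like those of \cite{FLS1,Lab}, tolerate a bounded change of the toughness. Also, as in \cite{LLL}, we study interior regularity, and the boundary values of our minimizer are not smooth.

Let us describe the example. It is organized around a self-similar set $X$ of dimension less than two. For each $J$, a thin copy of the $J$-th generation of $X$ forms a stress-free component, which we call a \emph{void}. A competitor would like to move the void so as to reattach it to the surrounding material in many places. We make $X$ stiff, so that the cost of breaking or bending a piece of the void grows by a factor $t^2$ from one scale to the next. We also displace the surrounding material so irregularly that the number of places where a nearly rigid piece can be reattached grows at most by a factor $t^2/2$. This uses the three components of $u$.

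The irregular displacement must itself be an elastic equilibrium. It is produced by an infinite network of hinges whose lengths are tuned by a fixed point argument. The idea of obtaining a prescribed response from a designed structure comes from the synthesis of elastic networks \cite{CS,GMO}.

Section~\ref{prelim} collects the results that we use, and Theorem~\ref{main2} is proved in Section~\ref{plane}. Section~\ref{fractal} is devoted to the stiffness of $X$, Section~\ref{machine} to the construction of the equilibrium, and Section~\ref{proof} to the proof of Theorem~\ref{main3}.

\section{Preliminaries and notation}\label{prelim}

\subsection{Quasiminimizers}

The tensor $\A$ is symmetric and positive definite on symmetric matrices. A \emph{rigid motion} is an affine map with skew-symmetric gradient. A \emph{gauge} is a non-decreasing function $h\ge0$, which need not vanish at $0$. A \emph{quasiminimizer} is a function $u\in GSBD^2_{\rm loc}(\Omega)$ such that \eqref{quasi} holds for all $B=B(x,r)\Subset\Omega$ and all $v\in GSBD^2_{\rm loc}(\Omega)$ with $\{u\ne v\}\Subset B$. To \emph{rescale} always means to replace $u$ by $\ell^{-1/2}u(x+\ell\,\cdot)$. A bounded open set $U$ is a \emph{John domain} if every point can be joined to a fixed center by a $1$-Lipschitz curve $\gamma$ with $\dist(\gamma(s),U^c)\ge cs$.

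\begin{theorem}[{\cite[Theorem 2.3]{FLS1}, \cite[Theorem 1.1]{Lab}}]\label{AR}
There exist $\eps_0,C>0$, depending only on $N$, $\A$ and $M$, such that if $u$ is a quasiminimizer, $B=B(x,r)$, $2B\subset\Omega$ and $h(2r)\le\eps_0$, then $\HH^{N-1}(B\cap K\setminus J_u)=0$ and
\[
\int_B|e(u)|^2+\HH^{N-1}(K\cap B)\le Cr^{N-1}.
\]
If $x\in K$, then $\HH^{N-1}(K\cap B)\ge C^{-1}r^{N-1}$ and $K\cap B$ lies in a uniformly rectifiable set with constant $C$. In particular, for $N=2$ it lies in a curve of length at most $Cr$.
\end{theorem}

\subsection{Korn inequalities}

\begin{theorem}[{\cite{FS}, \cite[Proposition 3.4]{FPS}}]\label{pwKorn}
Let $Q$ be the unit square and let $\theta>0$ be small. For $u\in GSBD^2(Q)$ and $m=\HH^1(J_u)+4$, there are a finite Caccioppoli partition $(P_i)_{i\ge0}$ of $Q$ and rigid motions $(a_i)_{i\ge1}$ such that
\[
\sum_{i\ge0}\HH^1(Q\cap\partial^*P_i\setminus J_u)\le\theta m,\quad |P_0|\le\theta m^2,\quad \|u-a_i\|_{L^\infty(P_i)}\le C_\theta\|e(u)\|_{L^2(Q)}\quad(i\ge1).
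\]
\end{theorem}

\begin{theorem}[{\cite{CCS}, see also \cite[Theorem 3.2]{FPS}}]\label{ccs}
Let $O\subset\R^3$ be a bounded connected Lipschitz domain and $\phi\in GSBD^2(O)$. There are $\omega\subset O$ and $\tilde\phi\in H^1(O)$ with $\tilde\phi=\phi$ in $O\setminus\omega$ and
\[
\HH^2(\partial^*\omega)+|\omega|^{2/3}\le C_O\HH^2(J_\phi),\qquad \|e(\tilde\phi)\|_{L^2(O)}\le C_O\|e(\phi)\|_{L^2(O)}.
\]
\end{theorem}

To keep track of constants, we call $O$ a \emph{patchwork of scale $\ell$} if $\ell^{-1}O$ is the union of at most $C$ patches, each isometric to a member of a fixed finite list of domains as in Theorem~\ref{ccs}, and if any two patches are joined by a chain of patches whose consecutive overlaps have volume at least $1/C$. We write
\[
\EE(O)=\int_O|e(\phi)|^2+\HH^2(J_\phi\cap O).
\]

\begin{lemma}\label{patch}
To a patchwork $O$ of scale $\ell$ and $\phi\in GSBD^2(O)$ one can associate a rigid motion $a_O$, equal to $0$ if $\phi=0$, with the following properties.
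\begin{enumerate}[label=(\roman*)]
\item On the boundary of each patch, outside a set of area at most $C\EE(O)$, the inner trace of $\phi$ exists and is within $\ell^{1/2}$ of $a_O$.
\item If $O'\subset O$ is a patchwork of comparable scale and $\EE(O)\le\ell^2/C$, then $\sup_O|a_O-a_{O'}|^2\le C\EE(O)/\ell$.
\item If $O$ carries a partition of unity subordinate to the patches, with gradients bounded by $C/\ell$, then Theorem~\ref{ccs} holds in $O$ with a uniform constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=1$. We may assume that $\HH^2(J_\phi\cap O)$ is small, since otherwise $a_O=0$ and $\omega=O$ will do. On each patch $O_i$, Theorem~\ref{ccs} and Korn's inequality give $\omega_i$, $\phi_i$ and a rigid motion $a_i$ with $\|\phi_i-a_i\|_{H^1(O_i)}\le C\|e(\phi)\|_{L^2(O)}$. For consecutive patches of a chain, $\phi_i=\phi_j$ on a set of volume at least $1/C$. Hence all the $a_i$ are within $C\|e(\phi)\|_{L^2(O)}$ of $a_O:=a_1$, and the same argument gives (ii). The traces of $\phi$ and $\phi_i$ agree almost everywhere on $\partial O_i\setminus\partial^*\omega_i$, so (i) follows from the trace theorem and Chebyshev's inequality. For (iii), take $\omega=\bigcup\omega_i$ and $\tilde\phi=a_1+\sum\chi_i(\phi_i-a_1)$, where $(\chi_i)$ is the partition of unity.
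\end{proof}

\section{Escape paths in the plane}\label{plane}

We follow the compactness scheme of \cite{BD,LLL}. There, a flat piece of crack is compared with a segment, which gives no sharp information when $M$ is large. We compare it instead with a separating subset of itself. In this section, constants depend on $\A$ and $M$.

\subsection{Good discs}

For small $\eps$, a disc $B=B(x,r)$ is \emph{$\eps$-good} if $2B\Subset\Omega$, $h(2r)\le\eps$, $K$ meets $\frac12B$ and, in suitable orthonormal coordinates $y$ centered at $x$, the caps $D^\pm=B\cap\{\pm y_2>\eps r\}$ satisfy
\[
K\cap D^\pm=\emptyset,\qquad\int_{D^\pm}|e(u)|^2\le\eps r.
\]
A set $P\subset B$ of finite perimeter is \emph{$\eta$-separating} if
\[
B\cap\{y_2>\eta r\}\subset P\subset\{y_2>-\eta r\},\qquad\HH^1(B\cap\partial^*P\setminus K)\le\eta r.
\]
By Korn's inequality in $D^\pm$, there are rigid motions $a^\pm$ and extensions $u^\pm\in H^1(B)$ of $u|_{D^\pm}$ with
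\begin{equation}\label{ext}
\int_B r^{-2}|u^\pm-a^\pm|^2+|\nabla(u^\pm-a^\pm)|^2\le C\eps r.
\end{equation}
Let $a$ be a rigid motion and $\eps\le\delta<1$. Interpolating between $u^++a$ and $u^-$, we obtain $\bar u\in H^1(B)$, equal to $u+a$ for $y_2>\delta r$ and to $u$ for $y_2<-\delta r$, with
\begin{equation}\label{heal}
\int_B|e(\bar u)|^2\le C\delta^{-2}\Bigl(\eps r+\sup_B|a^++a-a^-|^2\Bigr).
\end{equation}

\begin{lemma}\label{erase}
If $B$ is $\eta$-good and $P$ is $\eta$-separating, then $\HH^1(K\cap B\setminus\partial^*P)\le C\eta r$.
\end{lemma}

\begin{proof}
Apply \eqref{quasi} in $2B$ to the function equal to $u^+$ in $P$, to $u^-$ in $B\setminus P$, and to $u$ elsewhere. Its new jumps on $\partial B$ lie in $\{|y_2|\le\eta r\}$.
\end{proof}

The piecewise Korn inequality was used to fill the holes of a flat crack in \cite{FLS2}. We need a version in which the energy between the caps is not assumed to be small.

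\begin{lemma}\label{sep}
For each $\eta>0$ there is $\eps>0$ such that every $\eps$-good disc contains an $\eta$-separating set.
\end{lemma}

\begin{proof}
Let $r=1$. Replacing $u$ by $\bar u$ in $B$, with $a=0$, gives
\[
C^{-1}\le\HH^1(K\cap B)\le C\delta+C\delta^{-2}\bigl(\eps+\sup\nolimits_B|a^+-a^-|^2\bigr).
\]
Thus $\sup_B|a^+-a^-|\ge C^{-1}$ for small $\eps$. Fix a small $\theta$. A planar rigid motion is constant or has modulus proportional to the distance to a point, so $|a^+-a^-|\ge\theta/C$ on $B$ outside a disc of radius $\theta$. For $s<\theta$, cover the diameter $\{y_2=0\}$, up to a length $C\theta$, by non-overlapping squares $Q\subset B$ of side $s$, centered on it, on which this bound holds. Let $Q^\pm$ be the upper and lower halves of $Q$.

Apply Theorem~\ref{pwKorn} in $Q$. By Theorem~\ref{AR}, $|u-a_i|\le C_\theta s^{1/2}$ on $P_i$, and the perimeters of the $P_i$ add up to at most $Cs$. By the isoperimetric inequality, the pieces of area less than $\theta^2s^2$ have total area at most $C\theta s^2$. We put them in $P_0$, so that at most $\theta^{-2}$ pieces remain. Call such a piece \emph{upper} if $|P_i\cap Q^+|\ge\theta^3s^2$, and define \emph{lower} pieces in the same way. If $\eps$ is small in terms of $s$ and $\theta$, then \eqref{ext} shows that an upper piece satisfies $|a_i-a^+|\le C_\theta s^{1/2}$ on a subset of $Q$ of area $\theta^3s^2/2$, hence on $Q$ with a larger $C_\theta$. For small $s$, no piece is therefore both upper and lower. The union $P_Q$ of the upper pieces satisfies
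\[
|P_Q\triangle Q^+|\le C\theta s^2,\qquad\HH^1(Q\cap\partial^*P_Q\setminus K)\le C\theta s.
\]
Choose $b\in(0,\theta^{1/2}s)$ such that $P_Q\triangle Q^+$ has traces of length at most $C\theta^{1/2}s$ on $\{y_2=\pm b\}$. Let $P$ coincide with $P_Q$ in each $Q\cap\{|y_2|<b\}$, and with the upper half-disc elsewhere. This set is $C\theta^{1/2}$-separating.
\end{proof}

\subsection{Construction of escape paths}

Let $u_j$ be quasiminimizers in $B(0,j)$ with cracks $K_j$ and gauges satisfying $h_j(j)\to0$. Along a subsequence, $K_j\to K$ locally in the Hausdorff sense and $|e(u_j)|^2dx\rightharpoonup\mu$. By Theorem~\ref{AR}, $K$ is Ahlfors-regular and locally contained in a rectifiable curve. Hence, at $\HH^1$-a.e.\ $x\in K$, the set $K$ has a tangent line and the restriction of $\mu$ to $\R^2\setminus K$ has zero one-dimensional density. We call these points \emph{typical}. For each $\eps$, every small disc centered at a typical point is $\eps$-good for $u_j$ when $j$ is large, and its closed caps do not meet $K$.

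\begin{lemma}\label{double}
There exist $\kappa\ge1$ and $\tau>0$ such that the following holds. If $\dist(x,K)\ge r$, $B(x,\kappa r)\subset\Omega$ and $h(\kappa r)\le\tau$, then $x$ can be joined to a point at distance at least $2r$ from $K$ by a curve of length at most $\kappa r/2$ which stays at distance at least $r/\kappa$ from $K$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence as above for which the conclusion fails with $x=0$, $r=1$ and $\kappa=j$. Let $U$ be the component of $\R^2\setminus K$ containing $0$. Then $\dist(\cdot,K)\le2$ on $U$, because a polygonal path in $U$ to a point farther from $K$ would be admissible for large $j$. By Ahlfors-regularity,
\begin{equation}\label{thin}
|U\cap B(0,R)|\le CR\qquad\text{for }R\ge1.
\end{equation}

\emph{Step 1.} We claim that, for each $R\ge1$, there are sets $S_j$ of locally finite perimeter which coincide with $U$ outside neighborhoods of $K$ of vanishing width, and which satisfy
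\begin{equation}\label{Sj}
\HH^1(B(0,R)\cap\partial^*S_j\setminus K_j)\to0.
\end{equation}
Fix $\eta$, and let $\eps\le\eta$ be given by Lemma~\ref{sep}. By Vitali's theorem, we can cover $K\cap\overline B(0,R)$, up to length $\eta$, by finitely many discs $B_i$ centered at typical points, with disjoint closures and radii $r_i\le\eta$, which are $\eps$-good for large $j$. We have $\sum r_i\le CR$. Cover the compact remainder by finitely many discs with total radius at most $2\eta$, and let $O$ be their union.

Each cap of $B_i$ is either contained in $U$ or disjoint from it. If $P_i$ is $\eta$-separating for $K_j$, one of the sets $\emptyset$, $P_i$, $B_i\setminus P_i$, $B_i$ thus agrees with $U$ in $B_i\cap\{|y_2|>\eta r_i\}$. Replace $U\cap B_i$ by this set, and then remove $O$. In $B(0,R)\setminus K_j$, the reduced boundary of the resulting set has length at most $C\eta R$. Letting $\eta\to0$ slowly proves the claim.

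\emph{Step 2: $U$ is unbounded.} Suppose that $U\Subset B(0,R)$. Take a typical point of $\partial^*U$ and a small disc $B$ of radius $r$ around it which is $\eps$-good for large $j$. We may assume that $D^+\subset U$ and $D^-\cap U=\emptyset$. Put $a=a_j^--a_j^+$, and consider the competitor equal to $u_j+a\mathbf 1_{S_j}$ outside $B$ and to $\bar u_j$ in $B$. By \eqref{quasi}, \eqref{heal} and \eqref{Sj},
\[
C^{-1}r\le\HH^1(K_j\cap B)\le C\delta r+C\delta^{-2}\eps r+o(1).
\]
This is false if $\delta$, and then $\eps$, are small.

\emph{Step 3: conclusion.} Every circle centered at $0$ meets the open set $U$. By \eqref{thin}, the radii in $(R/2,R)$ for which almost all of the circle lies in $U$ form a set of measure at most $C$. So the perimeter of $U$ in $B(0,R)$ is at least $R/2$ for large $R$. We apply Step 1 in $B(0,2R)$, rescale by $R\to\infty$, and take a diagonal subsequence. This gives a new sequence of quasiminimizers, with limit crack $K'$, and sets $S_j$ such that
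\[
|S_j\cap B(0,2)|+\HH^1(B(0,2)\cap\partial^*S_j\setminus K_j)\to0,\qquad\HH^1(B(0,1)\cap\partial^*S_j)\ge\tfrac13.
\]
A weak limit $\nu$ of $\HH^1|_{\partial^*S_j}$ in $B(0,2)$ is nonzero and satisfies $\nu\le C\HH^1|_{K'}$. Hence there are a typical point $x\in K'$ and $c>0$ with $\nu(B(x,r))\ge cr$ for small $r$.

Given $\eta$, take $\eps<\eta/2$ as in Lemma~\ref{sep}, a small disc $B=B(x,r)$ which is $\eps$-good for large $j$, and an $\eta$-separating set $P$ for $K_j$. Let $S=S_j\cap B\cap\{|y_2|<b\}$, where $b\in(\eta r/2,\eta r)$ is such that $S_j$ has traces of length $o(1)$ on $\{y_2=\pm b\}$. Both $P\cup S$ and $P\setminus S$ are $2\eta$-separating. Their difference is $S$, so no point of $\partial^*S$ lies in both of their reduced boundaries. Applying Lemma~\ref{erase} twice, we get $\HH^1(B\cap K_j\cap\partial^*S_j)\le C\eta r$. Thus $c\le C\eta$, which is false for small $\eta$.
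\end{proof}

\subsection{Local John domains and traces}

\begin{proof}[Proof of Theorem~\ref{main2}]
The remaining arguments follow \cite[Sections 3--5]{LLL}. Write $d=\dist(\cdot,K)$. For (i), apply Lemma~\ref{double} successively with the radii $2^kd(x)$, as long as $2^{k+1}\kappa d(x)\le\ell$. Run through the resulting curves at unit speed, and then stay at the last point. This gives (i) with $\alpha_J=1/(2\kappa^2)$.

For (ii), choose for each $x\in B(x_0,r)\setminus K$ a path $\gamma$ as in (i) with $\ell=r_0$. The point $\gamma(r)$ belongs to $B(x_0,2r)\cap\{d\ge\alpha_Jr\}$, and this set has an $(\alpha_Jr/4)$-net $(y_i)$ with at most $n_0$ points. Let $U_i$ be the union of $B(y_i,\alpha_Jr)$ and of the discs $B(\gamma(s),d(\gamma(s))/2)$, $0\le s\le r$, over all paths with $|\gamma(r)-y_i|\le\alpha_Jr/4$. From a point $z$ of such a disc, go straight to $\gamma(s)$, follow $\gamma$ until time $r$, and go straight to $y_i$. For $s'\ge s$ we have $d(\gamma(s'))\ge\max\{\alpha_Js',\,d(\gamma(s))-(s'-s)\}$, so this is a John curve in $U_i$.

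If we instead follow $\gamma$ until time $r_0$, we get a path $\tilde\gamma$ from $z$ with $d(\tilde\gamma(s))\ge cs$. Let $a_s$ be the rigid motion closest to $u$ in $L^2(B(\tilde\gamma(s),cs/2))$. Korn's inequality and Theorem~\ref{AR} give $|a_s-a_{s'}|\le Cs^{1/2}$ on this disc when $|s-s'|\le cs/4$. Summing over a geometric sequence of times from the end of the path gives $|\nabla a_s|\le Cs^{-1/2}+C(u,x_0,r_0)$. Summing once more shows that, at a Lebesgue point $z$, the value $u(z)$ is within $C(u,x_0,r_0)r^{1/2}$ of the mean of $u$ on $B(y_i,\alpha_Jr)$. The same estimates on concentric discs show that $u$ is continuous outside $K$, and (ii) follows.

Assertion (ii) implies that $u$ is locally bounded and has at most $n_0$ traces. Korn's inequality in John domains \cite{DRS} gives $u\in H^1(U_i)$, and $u\in SBV^2_{\rm loc}$ by \cite[Proposition 4.4]{AFP}.
\end{proof}

\section{A stiff fractal}\label{fractal}

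From now on $N=3$. We fix a large power of two $t$ and put $\Lambda=t^3$. The letter $C_0$ denotes absolute constants, whereas $C$ may depend on $t$ and $\A$.

\subsection{The set and the target displacement}

Let $\Xi$ be the set of the nine directions $e_i$, $e_i\pm e_j$, and let $\mathcal N$ be the union of the lines through $\frac12\Z^3$ with these directions. Boundedly many lines of $\Lambda\mathcal N$ pass near $[0,\Lambda]^3$. We can therefore choose a set of \emph{digits} $D\subset\{0,\dots,\Lambda-1\}^3$ which is connected for the nearest-neighbor relation, contains every point of $\{0,\dots,\Lambda-1\}^3$ within distance $2t$ of $\Lambda\mathcal N$, and satisfies
\begin{equation}\label{card}
\#D\le C_0t^5\le\Lambda^2/4.
\end{equation}
The \emph{root} is $Q_*=[0,1]^3$, and the \emph{children} of $Q=x_Q+[0,\ell_Q]^3$ are the cubes $Qd=x_Q+\Lambda^{-1}\ell_Q(d+[0,1]^3)$, $d\in D$. Without further qualification, a \emph{cube} is the root or one of its descendants. It has \emph{level} $J$ if $\ell_Q=\Lambda^{-J}$. Two cubes are \emph{adjacent} if they have the same level and a common face, and $\kappa Q$ is the concentric dilate of $Q$. Let $X$ be the set of points which belong to cubes of all levels. By \eqref{card},
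\begin{equation}\label{pack}
\sum_{R\subset Q}\ell_R^2\le2\ell_Q^2,\qquad\HH^2(X)=0.
\end{equation}

\begin{lemma}\label{random}
If $t$ is large, there is a map $G\colon D\to[1,2]^3$ such that, for every rigid motion $a$, at most $t^2/2$ digits $d$ satisfy
\begin{equation}\label{hit}
\min_{|y-d|\le4}|a(y)-G(d)|\le9\Lambda^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose the $G(d)$ independently and uniformly. Write $\rho=\Lambda^{-1/2}$ and $a(y)=\omega\times y+\beta$. If $\omega\ne0$, then $|a(y)|$ is at least $|\omega|$ times the distance from $y$ to a line parallel to $\omega$, the axis of $a$.

Suppose first that $|\omega|\le1$. If \eqref{hit} holds for some $d$, then $|\beta|\le C_0\Lambda$. Replacing $9$ by $10$, we may restrict $(\omega,\beta)$ to a net of at most $\Lambda^{C_0}$ points. For a fixed $a$, \eqref{hit} places $G(d)$ within $10\rho$ of a flat disc of radius $4|\omega|$, which has probability at most $C_0\rho(|\omega|+\rho)^2$. If $|\omega|\le\rho$, the expected number of such digits is at most $C_0\rho^3\Lambda^2=C_0\Lambda^{1/2}$. If $|\omega|>\rho$, only the digits within $C_0/|\omega|$ of the axis can occur. There are at most $C_0\Lambda|\omega|^{-2}$ of them, so we get the same bound.

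If $|\omega|>1$, then \eqref{hit} implies that $d$ is within $C_0$ of the axis and that $|\xi\cdot G(d)-\xi\cdot\beta|\le9\rho$, where $\xi=\omega/|\omega|$. After enlarging the constants in these two conditions, we may restrict the axis and the number $\xi\cdot\beta$ to a net of size $\Lambda^{C_0}$. The expected number of digits satisfying them is at most $C_0\Lambda\rho=C_0\Lambda^{1/2}$.

We are left with $2\Lambda^{C_0}$ families of independent events, each with expected count at most $C_0t^{3/2}$. By Chernoff's bound, the probability that some count exceeds $t^2/2$ is at most $2\Lambda^{C_0}2^{-t^2/2}<1$.
\end{proof}

We define the \emph{target displacement} by
\[
g(Q_*)=0,\qquad g(Qd)=g(Q)+\ell_Q^{1/2}G(d).
\]
Note that $|g(R)-g(Q)|\le4\ell_Q^{1/2}$ whenever $R\subset Q$.

\subsection{The matching inequality}

In the next statement, $a_R$ stands for the motion of a piece of a void and $b_R+g(R)$ for the motion of the material around it. We let $Q_0=[0,1/\Lambda]^3$, which is a child of the root.

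\begin{proposition}\label{match}
For each $\kappa\ge1$ there is $C_\kappa$ with the following property. Let $J\ge1$ and $\ell=\Lambda^{-J}$. Let rigid motions $a_R$ be given for the cubes of level $J$, and $b_Q$ for the cubes of level at most $J$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $a_R=0$ if $R\subset Q_0$, and $|b_{Q_*}|\ge C_\kappa$ on $\kappa Q_*$;
\item $|b_{Q'}-b_Q|\le\ell_{Q'}^{1/2}$ on $\kappa Q'$ whenever $Q'$ is a child of $Q$.
\end{enumerate}
Call $R$ \emph{matched} if $|a_R-b_R-g(R)|\le\kappa\ell^{1/2}$ at some point of $\kappa R$. Then the number of matched cubes is at most
\begin{equation}\label{sum}
C_\kappa\sum_{R,R'\ \mathrm{adjacent}}\min\Bigl\{1,\ \ell^{-1}\sup_{R\cup R'}|a_R-a_{R'}|^2\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
We rescale so that $\ell=1$. Throughout, $Q$ is a cube of side $L=\Lambda^j$, and $L'=L/\Lambda$. Let $E(Q)$ be the part of the sum in \eqref{sum} which comes from pairs contained in $Q$, and let $V=a_R$ in the interior of each unit cube $R$. A small constant $\theta$ will be fixed in Step 3.

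\emph{Step 1: a random truss.} Let $c_0,c_1,\dots$ be independent and uniform in $\{0,\dots,t-1\}^3$, and put
\[
o_j=\tfrac1{16}(1,2,3)+\sum_{i<j}c_i\Lambda^i,\qquad\mathcal V(Q)=x_Q+o_j+\{0,L/2\}^3\subset Q.
\]
The \emph{joints} of $Q$ are the points of the sets $\mathcal V(Q')$, where $Q'$ is a child of $Q$; for $j=0$ they are the points of $\mathcal V(Q)$. Since $c_{j-1}+\{0,\Lambda/2\}^3\subset D$, the points of $\mathcal V(Q)$ are always joints of $Q$. For $j\ge1$, a \emph{bar} is a segment with direction in $\Xi$ whose endpoints are joints in the same child or in adjacent children.

The eight vertices of a Euclidean cube, with its edges and face diagonals, form an infinitesimally rigid framework. Indeed, four of them form a tetrahedron, to which each of the others is tied by three orthogonal edges. The joints in two adjacent children form a row of three such frameworks with common faces. As $D$ is connected, the whole truss is infinitesimally rigid. Its shape does not depend on $Q$ or on the $c_i$.

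The bars lie in $o_{j-1}+L'\mathcal N\subset o_0+\mathcal N$, so they avoid the edges of the unit grid. They also stay in the union of our unit cubes. To see this, let $x$ be a point of a bar and $0\le i\le j-2$. Since $\Lambda^{j-1-i}\mathcal N\subset\Lambda\mathcal N$ and $\Lambda\mathcal N$ is $\Lambda\Z^3$-periodic, $\Lambda^{-i}x\in\Lambda\mathcal N+[0,t]^3$. Hence the $i$-th digit of $x$ in base $\Lambda$ belongs to $D$.

A given unit cube meets a given bar only if $o_{j-1}$ is within $C_0$ of a certain line. Once a suitable coordinate of $o_{j-1}$ is known, this leaves at most $C_0$ values for the other two. The probability is thus at most $C_0t^{-2(j-1)}$. So the part $E'$ of $E(Q)$ which comes from faces crossed by bars has expectation at most $Ct^{-2j}E(Q)$.

Along a bar of direction $\xi$, the function $V\cdot\xi$ is constant in each unit cube. If $E'<1$, its total variation is at most $C_0(L'E')^{1/2}$ by the Cauchy--Schwarz inequality. By the rigidity of the truss and Markov's inequality, with probability at least $1-C_\theta t^{-2j}E(Q)$ there is a rigid motion $\hat a$, depending on the outcome, such that
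\begin{equation}\label{truss}
|V-\hat a|\le\theta\sqrt{L'}\quad\text{at the joints of }Q.
\end{equation}

\emph{Step 2: removing the dependence on the outcome.} We claim that there are non-random rigid motions $a_Q$ such that
\begin{equation}\label{prob}
\mathbb P\bigl(|V-a_Q|\le\theta\sqrt L\text{ at the joints of }Q\bigr)\ge1-2C_\theta t^{-2j}E(Q).
\end{equation}
For $j=0$ we take the given ones. Let $j\ge1$. In each of the eight blocks of digits $p+\{0,\dots,t-1\}^3$, $p\in\{0,\Lambda/2\}^3$, choose a child $Q_p$ of least energy. Then $\sum_pE(Q_p)\le t^{-3}E(Q)$. Consider the event that \eqref{truss} holds and that the events in \eqref{prob} hold for the eight cubes $Q_p$. By induction, it fails with probability at most
\[
C_\theta t^{-2j}E(Q)+2C_\theta t^{-2(j-1)}t^{-3}E(Q)\le2C_\theta t^{-2j}E(Q).
\]
If it is empty there is nothing to prove. On this event, $|\hat a-a_{Q_p}|\le2\theta\sqrt{L'}$ on $\mathcal V(Q_p)$, hence $|\hat a-a_{Q_p}|\le C_0\theta\sqrt{L'}$ on $Q_p$. The motions $\hat a$ obtained for two outcomes thus differ by at most $C_0\theta\sqrt{L'}$ on the eight cubes $Q_p$, and therefore on $Q$. We take one of them as $a_Q$. Since $C_0\sqrt{L'}\le\sqrt L$ for large $t$, \eqref{prob} follows.

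\emph{Step 3: counting.} Call $Q$ \emph{firm} if $2C_\theta t^{-2j}E(Q)<1/2$. Unit cubes are firm. If $Q$ and its child $Q'$ are firm, their events in \eqref{prob} intersect, so $|a_Q-a_{Q'}|\le2\theta\sqrt L$ on $\mathcal V(Q')$ for some outcome. We fix $\theta=\theta(\kappa,\Lambda)$ so small that this implies $|a_Q-a_{Q'}|\le\sqrt{L'}$ on $\kappa Q'$.

Say that a matched cube $R\subset Q$ is \emph{tied} to $Q$ if all cubes from $R$ up to and including $Q$ are firm. Assume this, let $x$ be the matching point, and let $Q'=Qd$ be the child containing $R$. Summing geometric series gives
\begin{equation}\label{tied}
|a_Q(x)-b_Q(x)-g(Q)-\sqrt L\,G(d)|\le\kappa+(2+2+4)\sqrt{L'}.
\end{equation}
If $L'\ge\kappa^2$, then $x\in3Q'$, and $d$ satisfies \eqref{hit} for the rigid motion
\[
y\longmapsto L^{-1/2}\bigl(a_Q-b_Q-g(Q)\bigr)(x_Q+L'y).
\]
At most $t^2/2$ children of $Q$ can therefore contain a cube tied to $Q$. By induction on $j$, at most $C_\kappa(t^2/2)^j$ cubes are tied to $Q$.

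No cube is tied to the root. Indeed, suppose that $Q=Q_*$ is firm. Since $V=0$ at the joints in $Q_0$, we have $|a_Q|\le C\kappa\sqrt L$ on $\kappa Q$, and \eqref{tied} would contradict (a) for large $C_\kappa$. Every matched cube is thus tied to a child of a cube which is not firm. There are at most $4C_\theta t^{-2j}E(Q_*)$ non-firm cubes of side $\Lambda^j$. Hence the number of matched cubes is at most $C_\kappa\sum_j2^{-j}E(Q_*)$.
\end{proof}

\section{An elastic equilibrium with prescribed displacements}\label{machine}

We now build two open sets, called \emph{machines}, which carry traction-free solutions of the elasticity system. Near each cube $R$, these solutions will be within $C\ell_R^{1/2}$ of $g(R)$. We say that objects indexed by the cubes are \emph{of finite type} if only finitely many occur after rescaling each $R$ to $[0,1]^3$.

\subsection{Making room outside the fractal}

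Two cubes are \emph{related} if they are equal, adjacent, or parent and child.

\begin{lemma}\label{hull}
For each $m$ there are disjoint connected open sets $H_{R,i}$, $1\le i\le m$, called \emph{hulls}, with the following properties. They are of finite type, and each is the interior of a finite union of dyadic cubes. The set $H_{R,i}$ lies in $CR$ and at distance at least $\ell_R/C$ from $X$. The boundaries of two hulls of related cubes have a square in common.
\end{lemma}

\begin{proof}
Let $y_R\in R$ be the center of a subcube of side $\ell_R/\Lambda$ corresponding to an omitted digit, so that $\dist(y_R,X)\ge\ell_R/(2\Lambda)$. Let $R'\ne R$ be related to $R$. By \eqref{card}, the $\Lambda^{-k}\ell_R$-neighborhood of $X\cap CR$ has a projection along $y_{R'}-y_R$ of area at most $C4^{-k}\ell_R^2$. For a fixed large $k$, a small translate of $[y_R,y_{R'}]$ therefore avoids this neighborhood. So $y_R$ and $y_{R'}$ are joined by a curve of length at most $C\ell_R$ at distance at least $\ell_R/C$ from $X$.

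Let $\mathcal W_R$ be the family of closed dyadic Whitney cubes of $\R^3\setminus X$ which meet the curves issuing from $y_R$. It is connected through faces and has at most $C$ members, and each Whitney cube is in at most $C$ such families. We can thus color the pairs $(R,i)$ with a fixed number $q$ of colors, so that distinct pairs whose families have a common member receive different colors.

Mark $q$ points, one of each color, in the interior of each square shared by two Whitney cubes. Since we are in dimension three, a Whitney cube $W$ contains $q$ disjoint polygonal trees, each joining the marked points of one color on $\partial W$, together with disjoint arcs connecting the trees two by two. We thicken them in a fine dyadic subdivision of $W$, and give each arc to one of its two trees. This yields unions of cells $W^1,\dots,W^q$ with disjoint interiors, each connected through faces, any two of which share a face. Up to homothety there are finitely many arrangements of neighbors around $W$, and we make these choices once for each arrangement. If $(R,i)$ has color $k$, let $H_{R,i}$ be the interior of $\bigcup_{W\in\mathcal W_R}W^k$. These sets are of finite type because $R$ is dyadic too.
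\end{proof}

\subsection{A network of loads}

Consider the graph with two vertices $R^+,R^-$ for each cube, called \emph{hubs}, and the following oriented edges, called \emph{links}. There is a \emph{rung} $R^+\to R^-$ for each $R$, and there are two \emph{rails} $R^+\to R'^+$ and $R'^-\to R^-$ for each child $R'$ of $R$. We say that these rails belong to $R'$. Put
\[
g(R^+)=g(R),\qquad g(R^-)=g(R)+\ell_R^{1/2}e_p,
\]
where $p\in\{1,2\}$ has the parity of the level of $R$. For a link $\alpha$, let $T_\alpha$ be the increment of $g$ along $\alpha$, regarded as a constant rigid motion.

A \emph{load} is a linear form on the space of rigid motions. Each child $R'=Rd$ determines a cycle
\[
c\colon R^+\to R'^+\to R'^-\to R^-\to R^+.
\]
The increments along its first three links span the same space as $e_1,e_2,G(d)$, so they form a basis of $\R^3$. Let $f_c$ be the load of the form $a\mapsto\mathbf f\cdot a(x_{R'})$ which takes the value $\ell_{R'}^2$ on each of them. We set
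\[
F_\alpha=\sum_{c\ni\alpha}\pm f_c,
\]
with the sign $+$ when $c$ follows the orientation of $\alpha$. At each hub, the incoming and outgoing loads have the same sum. The pairs $(F_\alpha,T_\alpha)$ are of finite type. A rail belonging to $R'$ has $\langle F_\alpha,T_\alpha\rangle=\ell_{R'}^2$, and by \eqref{card} the rung of $R\ne Q_*$ has
\[
\langle F_\alpha,T_\alpha\rangle=\ell_R^2\bigl(1-3\Lambda^{-2}\#D\bigr)>0.
\]
Thus every link stores energy, except the root rung, which acts as the source.

\begin{lemma}\label{axes}
Let $F$ be a load and $T$ a rigid motion with $\langle F,T\rangle>0$, and let $H\subset\R^3$ be open and nonempty. There are finitely many rotations $\zeta_i(x)=\omega_i\times(x-p_i)$, with $p_i\in H$, which span the space of rigid motions and satisfy $\langle F,\zeta_i\rangle>0$ and $\sum_i\zeta_i=T$.
\end{lemma}

\begin{proof}
Define $m_F(p)\in\R^3$ by $m_F(p)\cdot\omega=\langle F,\omega\times(\cdot-p)\rangle$. The map $m_F$ is a rigid motion, and it determines $F$. Let $\mathcal C$ be the convex cone generated by the rotations about points of $H$ on which $F$ is positive. If a load $F'$ is nonnegative on $\mathcal C$, then $m_{F'}=\rho\,m_F$ with a smooth $\rho\ge0$ on a ball where $m_F\ne0$. Taking symmetric gradients gives $\nabla\rho\odot m_F=0$, so $\rho$ is constant and $F'=\rho F$. Hence $\overline{\mathcal C}=\{F\ge0\}$, and $T$ is interior to $\mathcal C$. Choose a basis among the generators of $\mathcal C$. After scaling it down, $T$ minus the sum of its elements is still in $\mathcal C$.
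\end{proof}

\subsection{Machines, voids and filler}\label{geometry}

We take two copies of the network and apply Lemma~\ref{hull} with $m=11$. We give one hull to each hub and each link of each copy, and one more hull to a \emph{bead} for each $R\ne Q_*$. Color the cubes of each level as a checkerboard with colors $1$ and $2$. The bead of $R$ will be attached to the hub $R^+$ in the copy which has the color of $R$.

Choose a small disc, called a \emph{door}, in the common boundary of the hulls of each hub and incident link, of each bead and its hub, and of any two beads of adjacent cubes. In each hull we place a solid piece which reaches the boundary of the hull only at doors. All pieces are thin neighborhoods of polygonal trees, so the part of the hull outside the piece is connected. Apart from the numbers $s$ below, all choices are made of finite type. They depend on three parameters: $\lambda$ large, then $n$ large, then $\delta$ small.

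\emph{Hubs.} A hub is a smooth neighborhood of a tree joining its doors. It continues through each door as a circular cylinder.

\emph{Links.} Let $\alpha$ be a link other than the root rung. Apply Lemma~\ref{axes} to $F_\alpha$, $T_\alpha$ and the hull of $\alpha$. Choose disjoint balls in the hull, centered on the axes of the $\zeta_i$. In the $i$-th ball, use coordinates $y$ given by a similarity, such that the axis is the $y_1$-axis and the ball contains $[-3,3]^3$. These choices do not depend on $\lambda,n,\delta$. Let
\[
w=(\lambda\delta)^{1/2},\qquad s\in[\lambda^{-2},1].
\]
The \emph{hinge} of length $s$ is the union of the blocks $Y^\pm=(-2,2)^2\times\pm(w,2)$ and of the ridge
\[
\Bigl\{|y_3|\le w,\ \dist\bigl((y_1,y_2),[0,s]\times\{0\}\bigr)<2w-\sqrt{w^2-y_3^2}\Bigr\}.
\]
Each hinge has its own length. The link is a tube from one door to the other, which coincides with the hinge in each box $(-2,2)^3$ and runs through it from $Y^-$ to $Y^+$. Its boundary is $C^{1,1}$. Before, between and after the hinges, the tube contains a \emph{rod}, that is, a circular cylinder whose length is $n$ times its radius. We arrange that the portions of the tube between the ridges converge smoothly as $w\to0$. The root rung has one rod and no hinge.

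\emph{Beads.} Take two nested smooth neighborhoods of a tree joining the doors which lead to adjacent beads. The bead is the layer between them, with a tube from its outer surface to its hub. It is thus a branched pipe, which abuts each adjacent bead along an annulus in their common door. We round off the inner and outer rims, so that the surface of the bead leaves the plane of the door at a small angle $\theta_0>0$ along two circles, and is smooth elsewhere. The angle $\theta_0$ will depend only on $\A$. Let $V_R$ be the Lipschitz domain enclosed by the bead and its doors.

The hubs, links and beads of the $k$-th copy form an open set $U^k$, the \emph{machine}, for $k=1,2$. Adjacent beads belong to different machines. Hence, away from $X$, each $U^k$ is locally the domain above a graph with small Lipschitz constant. The \emph{void} $V^J$ is the interior of the union of the $\overline{V_R}$ of level $J$. Its boundary lies on the beads of level $J$. The \emph{filler} $U^0$ is the complement of the closure of the machines and voids; it is locally Lipschitz away from $X$.

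Cutting a machine through the middle of every rod divides it into \emph{parts}. Each part $P$ contains either one hub, with its bead if there is one, or one hinge. We write $\ell_P$ for the side of the cube to which this hub or hinge belongs, and $\hat P$ for the union of $P$ and its whole rods.

\begin{lemma}\label{hinge}
Let $P$ be a part with $\ell_P=1$ containing a hinge with rotation $\zeta$, and let $w\le s$. For $\psi\in H^1(P)$, let $a^\pm$ be the rigid motions closest to $\psi$ in $L^2(Y^\pm)$. Write $a^+-a^-=\vartheta\zeta+r$, where the angular velocity of $r$ is orthogonal to that of $\zeta$. Then
\begin{equation}\label{H1}
sw^2\vartheta^2\le C\int_P|e(\psi)|^2,\qquad\sup_P|r|^2\le Cs^{-3}w^{-2/3}\int_P|e(\psi)|^2.
\end{equation}
Moreover, there is $\psi_0\in H^1(P)$, equal to $0$ before the ridge and to $\zeta$ after it, with
\begin{equation}\label{H2}
\int_P|e(\psi_0)|^2\le Csw^2.
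\end{equation}
The constant does not depend on $\lambda,n,\delta,s$.
\end{lemma}

\begin{proof}
Let $E=\int_P|e(\psi)|^2$. Divide $Z=(0,s)\times(-w,w)\times(-2w,2w)\subset P$ into boxes of length comparable to $w$. In each box, Korn's inequality provides a rigid motion, which we compare with $a^\pm$ on the quarter of the box lying in $Y^\pm$. Summing, and using Korn's inequality in $Y^\pm$, we get
\begin{align*}
sw^2|\nabla(a^+-a^-)|^2&\le CE+C\sum_\pm\int_{Y^\pm}|\nabla(\psi-a^\pm)|^2\le CE,\\
\int_Z|a^+-a^-|^2&\le Cw^2E+C|Z|^{2/3}\sum_\pm\|\psi-a^\pm\|^2_{L^6(Y^\pm)}\le Cw^{4/3}E.
\end{align*}
The first line bounds $\vartheta$. The mean of $a^+-a^-$ on a cross-section of $Z$ is $r(y_1,0,0)$, and $r$ is determined by its values on the axis, so the second line bounds $r$. For \eqref{H2}, take $\psi_0=\frac{y_3+w}{2w}\zeta$ in the ridge, where $|\zeta|\le Cw$.
\end{proof}

\subsection{Tuning the hinges}

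Fix a machine $U$. A field $\psi$ on $U$ is \emph{admissible} if it is $H^1$ on each $\hat P$, except across finitely many cross-sections of rods, where its jump is a rigid motion. We denote by $e(\psi)$ its strain outside these sections, and by $[\psi]_\alpha$ the sum of its jumps along the oriented link $\alpha$. We consider the problem
\begin{equation}\label{EL}
\int_U\A e(u):e(\psi)=-\delta\sum_\alpha\langle F_\alpha,[\psi]_\alpha\rangle
\end{equation}
for all admissible $\psi$ which vanish outside finitely many parts. It says that $u$ is a traction-free equilibrium and that $\alpha$ transmits the load $\delta F_\alpha$. By adding piecewise rigid fields, we \emph{normalize} $u$ as follows: it jumps only at the middle of the first rod of each link, and its closest rigid motion in $L^2$, on a fixed ball in each hub, is the value of $g$ at that hub.

\begin{proposition}\label{equil}
The parameters and the lengths of the hinges can be chosen so that \eqref{EL} has a solution $u$ which jumps only in the root rung. On each part $P$ belonging to a cube $R$, it satisfies
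\begin{equation}\label{reg}
\|e(u)\|_{L^6(P)}\le C,\qquad\sup_P|u-g(R)|\le C\ell_R^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1--3, $C$ is independent of $\lambda,n,\delta$, while $C'$ may depend on $\lambda$ and $n$. Neither depends on the lengths. Put $E(O)=\int_O\A e(u):e(u)$ and $S=\sup_P\ell_P^{-2}E(P)$.

\emph{Step 1: a local energy identity.} Let $u$ be a normalized solution with $S<\infty$. We use the rods as in Saint-Venant's principle \cite{Tou}. Fix a part $P$, rescale so that $\ell_P=1$, and remove the jumps of $u$ in $\hat P$ by adding rigid motions outside $P$. In the outer half of each rod $Z$ of $\hat P$, choose a segment, of length equal to the radius, with energy at most $CS/n$. Let $b_Z$ be the rigid motion given by Korn's inequality on this segment, and let $P'\supset P$ be the region delimited by the segments. Take in \eqref{EL} the field which equals $u$ on $P'$, passes from $u$ to $b_Z$ by a cut-off on each segment, and vanishes beyond. We obtain
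\begin{equation}\label{id0}
\Bigl|E(P')-\delta\sum_Z\pm\langle F_Z,b_Z\rangle\Bigr|\le CS/n,
\end{equation}
where $F_Z$ is the load of the link containing $Z$, and the sign is $+$ for outgoing rods.

If $P$ contains a hub, then $\sum\pm F_Z=0$, and the $b_Z$ differ by at most $C'S^{1/2}$ by Korn's inequality in $\hat P$. If $P$ contains a hinge, Korn's inequality on either side of the ridge and \eqref{H1} give $b_{\rm out}-b_{\rm in}=\vartheta\zeta+O(C'\delta^{-1/6}S^{1/2})$. Set $W=\langle F_\alpha,\zeta\rangle$ for a hinge of the link $\alpha$, and $W\vartheta=0$ for a hub. In both cases,
\begin{equation}\label{id}
|E(P')-\delta W\vartheta|\le CS/n+C'\delta^{5/6}S^{1/2}.
\end{equation}
Since $sw^2\ge\delta/\lambda$, \eqref{H1} gives $\delta|W\vartheta|\le C(\lambda\delta S)^{1/2}$. Taking the supremum over $P$, we find $S\le C\lambda\delta$ when $n$ is large and $\delta$ is small. If $n$ is large in terms of $\lambda$, and $\delta$ is small in terms of both, \eqref{id} becomes
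\begin{equation}\label{id2}
|E(P')-\delta W\vartheta|\le\delta.
\end{equation}

\emph{Step 2: solving \eqref{EL} for given lengths.} Keep only the parts belonging to cubes of level at most $J$, and define the loads using only the cycles contained in them. The right-hand side of \eqref{EL} vanishes when $e(\psi)=0$, because the loads balance at each hub. By Korn's inequality and the Lax--Milgram lemma, the truncated problem has a normalized solution. The proof of $S\le C\lambda\delta$ only used that the loads are balanced and bounded after rescaling, so it applies to this solution. A weak limit as $J\to\infty$ solves \eqref{EL} with $S<\infty$.

Such a solution is unique, since \eqref{id0} applied to a difference of solutions gives $S\le CS/n$. It depends continuously on the lengths, for the product topology and the weak $H^1$ topology on each part. Indeed, hinges with close lengths are identified by a stretching in $y_1$ which is close to the identity in the Lipschitz norm. Every weak limit of solutions therefore solves the limit problem, and we conclude by uniqueness. In particular, each $\vartheta$ and each $[u]_\alpha$ is a continuous function of the lengths.

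\emph{Step 3: removing the jumps.} For every hinge, $C^{-1}\le W\le C$. If its length is $s=1$, then \eqref{H1} and \eqref{id2} give $\lambda\vartheta^2\le C(|\vartheta|+1)$. If $s=\lambda^{-2}$, we test \eqref{EL} with $\psi_0$, extended by zero. By \eqref{H2} we get $\delta W\le C(\delta/\lambda)^{1/2}E(P)^{1/2}$, that is, $E(P)\ge\lambda\delta/C$. In view of \eqref{id2}, we can fix $\lambda$ so large that, whatever the other lengths are,
\begin{equation}\label{signs}
\vartheta\le\tfrac12\quad\text{if }s=1,\qquad\vartheta\ge2\quad\text{if }s=\lambda^{-2}.
\end{equation}
Let $\alpha$ be a link other than the root rung. Following it from one hub to the other, and using \eqref{H1} at the hinges and Korn's inequality between them, we find
\[
T_\alpha-[u]_\alpha=\sum_i\vartheta_i\zeta_i+O(C'\delta^{1/3}).
\]
The $\zeta_i$ span the rigid motions. By means of a fixed linear right inverse, we write the error term as $\sum_i\eps_i\zeta_i$. The $\eps_i$ are continuous functions of the lengths, and $|\eps_i|<1/2$ once $\delta$ is small.

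Consider the map which replaces each length $s_i$ by the point of $[\lambda^{-2},1]$ closest to $s_i+\vartheta_i+\eps_i-1$. It is continuous on a countable product of compact intervals, so it has a fixed point by the Schauder--Tychonoff theorem. By \eqref{signs}, no coordinate of the fixed point is an endpoint. Hence $\vartheta_i+\eps_i=1$ for every hinge. Since $\sum_i\zeta_i=T_\alpha$, we get $[u]_\alpha=0$.

\emph{Step 4: regularity.} The parameters are now fixed, and constants may depend on them. After rescaling, $u-g(R)$ is bounded in $H^1$ on $P$ and on the neighboring parts. By Korn's inequality, the traction problem for $\A$ in a half-space satisfies the complementing condition, so it has $W^{1,p}$ estimates for $1<p<\infty$, uniformly in the orientation of the half-space \cite{ADN}. Flattening a graph with small Lipschitz constant changes the coefficients by a small amount in $L^\infty$, and the estimates for $p=2$ and $p=6$ persist by a Neumann series. This determines $\theta_0$. A cut-off and the embedding $H^1\subset L^6$ then bound $u-g(R)$ in $W^{1,6}(P)$, uniformly in $s\in[\lambda^{-2},1]$. This gives \eqref{reg}, as the $L^6$ norm of the strain is invariant under rescaling.
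\end{proof}

\section{Proof of Theorem \ref{main3}}\label{proof}

\subsection{The displacement}

For each cube $R$ and $k\in\{0,1,2\}$, choose a patchwork $O_R^k\subset U^k$ of scale $\ell_R$ with the following properties:
\begin{itemize}
\item it lies in $CR$, at distance at least $\ell_R/C$ from $X$;
\item the boundaries of its patches cover the portion of $\partial U^k$ in the closed hulls of $R$;
\item if $R$ has a parent $\hat R$, then $O_R^k\cup O_{\hat R}^k$ is a patchwork.
\end{itemize}
This is possible because everything is of finite type, except near the ridges, where boundedly many translates of finitely many patches suffice for all $s$. The required connections exist in the machines through the links. In the filler they exist because it occupies a connected subset of each hull, and hulls of related cubes share a square. The sets $V_R$, and the interiors $V_{RR'}$ of $\overline{V_R\cup V_{R'}}$ for adjacent cubes, are patchworks too. All these families have bounded overlap.

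Fix a point of $X\setminus Q_0$. Let $\Omega$ be a ball around it, so small that it avoids the hulls of the root, the sets $O^k_{Q_*}$, and the sets $V_R$ with $R\subset Q_0$. This is possible since these sets accumulate on $X$ only in $Q_0$. Put
\[
X_0=X\cap\Omega,\qquad K=\Omega\cap(\partial U^1\cup\partial U^2).
\]
Let $u^1,u^2$ be given by Proposition~\ref{equil}. Fix $\kappa$ such that the hulls of $R$ lie in $\kappa R$ and $|u^k-g(R)|\le(\kappa-2)\ell_R^{1/2}$ in them. For a large $L$, let $z^k=(-1)^k2Le_1$, and let $(z_J)_{J\ge1}$ be \emph{any} rigid motions with
\begin{equation}\label{far}
|z_J-z^k|\ge L\quad\text{on }\kappa Q_*,\qquad k=1,2.
\end{equation}
We define
\[
u=u^k+z^k\ \text{ in }U^k\quad(k=1,2),\qquad u=z_J\ \text{ in }V^J,\qquad u=0\ \text{ in }U^0.
\]
The function $u$ is smooth in $\Omega\setminus K$. By \eqref{pack} and \eqref{reg}, $\HH^2(K)<\infty$ and $e(u)\in L^2$. Hence $u\in GSBD^2(\Omega)$, by slicing.

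Let $v\in GSBD^2(\Omega)$ with $\{v\ne u\}\Subset\Omega$. Extend $\phi=v-u$ by zero, and put
\[
\EE=\int|e(\phi)|^2+\HH^2(J_v\setminus K).
\]

\subsection{Closing the crack}

\begin{lemma}\label{close}
If $L$ is large, then $\HH^2(K\setminus J_v)\le C\EE$.
\end{lemma}

\begin{proof}
Let $a_R^k$ and $a_R$ be the rigid motions which Lemma~\ref{patch} associates with $\phi$ on $O_R^k$ and $V_R$. Then $a^k_{Q_*}=0$, and $a_R=0$ for $R\subset Q_0$. Call $R\ne Q_*$ \emph{damaged} if $\EE(O_R^k\cup O_{\hat R}^k)>c\,\ell_R^2$ for some $k$. By Lemma~\ref{patch}(ii), we can fix $c>0$ so that every undamaged cube satisfies
\begin{equation}\label{drift}
|a_R^k-a_{\hat R}^k|\le\ell_R^{1/2}\quad\text{on }\kappa R.
\end{equation}
Call $R$ \emph{anchored} if it is not contained in a damaged cube. In that case $|a_R^k|\le1$ on $\kappa R$. By \eqref{pack}, the portion of $K$ in the closed hulls of the cubes which are not anchored has area at most
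\[
C\sum_{R\text{ damaged}}\ell_R^2\le C\EE.
\]
We discard it. We also discard $X$ and the exceptional sets of Lemma~\ref{patch}(i), whose total area is at most $C\EE$.

At a remaining point between a machine and the filler, or between the two machines, the traces of $v$ are within $C$ of two different vectors among $0,z^1,z^2$. For large $L$, this point belongs to $J_v$.

Up to a null set, any other remaining point $x$ lies between $V_R$ and the bead of an anchored cube $R$, say of level $J$ and color $k$. If $x\notin J_v$, the two traces of $v$ agree, so
\[
|a_R(x)+z_J(x)-a_R^k(x)-z^k-g(R)|\le\kappa\ell_R^{1/2}.
\]
Fix $J$ and $k$. Put $b_Q=a_Q^k+z^k-z_J$ if $Q$ is anchored, and $b_Q=b_{\hat Q}$ otherwise. By \eqref{far} and \eqref{drift}, Proposition~\ref{match} applies if $L\ge C_\kappa$, and the above inequality says that $R$ is matched. By Lemma~\ref{patch}(ii), each term of the sum in \eqref{sum} is at most $C\Lambda^{2J}\EE(V_{RR'})$. The beads of the matched cubes therefore have total area at most $C\EE(V^J)$. We conclude by summing over $J$ and $k$.
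\end{proof}

Taking $v=u$ shows that $J_u=K$ up to a null set, so that $K$ is the crack of $u$.

\subsection{Opening new cracks}

Let $\sigma=\A e(u)$, which vanishes outside the machines.

\begin{lemma}\label{open}
We have $\bigl|\int\sigma:e(\phi)\bigr|\le C\|e(\phi)\|_{L^2}\,\HH^2(J_v\setminus K)^{1/2}$.
\end{lemma}

\begin{proof}
Call a symmetric field $\tau$ a \emph{self-stress} in $O$ if $\int_O\tau:e(\psi)=0$ for all $\psi\in H^1(O)$. In this case, Theorem~\ref{ccs} and H\"older's inequality give
\begin{equation}\label{self}
\Bigl|\int_O\tau:e(\phi)\Bigr|=\Bigl|\int_\omega\tau:e(\phi-\tilde\phi)\Bigr|\le C\|\tau\|_{L^6(O)}\HH^2(J_\phi\cap O)^{1/2}\|e(\phi)\|_{L^2(O)}.
\end{equation}
By Lemma~\ref{patch}(iii), the constant is uniform when $O$ is a set $\hat P$, or the union $\hat c$ of the sets $\hat P$ along a cycle $c$. These sets avoid $K$ and have bounded overlap. By the Cauchy--Schwarz inequality, it suffices to write $\sigma$ as a sum of self-stresses in them, with bounded $L^6$ norms.

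Let $(\chi_P)$ be the partition of unity on a machine such that $\chi_P$ vanishes outside $\hat P$ and is affine along each rod. For a rod $Z$ oriented from $P$ to $P'$, let $\beta_Z=\sigma\nabla\chi_{P'}$ on $Z$. Testing \eqref{EL} with $\chi_{P'}a\mathbf 1_Z$ gives
\[
\int_Z\beta_Z\cdot a=\delta\langle F_Z,a\rangle\quad\text{for every rigid motion }a.
\]
Since $F_Z=\sum_c\pm f_c$, we can write $\beta_Z=\sum_c\pm\beta_{Z,c}$ with the same signs, where $\int_Z\beta_{Z,c}\cdot a=\delta\langle f_c,a\rangle$ and $\|\beta_{Z,c}\|_{L^6(Z)}\le C/\ell_P$. Indeed, we may choose all but one of these fields affine.

Suppose that a cycle $c$ enters $P$ through the rod $Z^-$ and leaves through $Z^+$. Then $\beta_{Z^+,c}-\beta_{Z^-,c}$ is orthogonal to rigid motions. By Korn's inequality in $L^{6/5}(\hat P)$ and duality, there is a symmetric field $\tau_{P,c}$ with $\|\tau_{P,c}\|_{L^6(\hat P)}\le C$ and
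\[
\int_{\hat P}\tau_{P,c}:e(\psi)=\int_{\hat P}(\beta_{Z^+,c}-\beta_{Z^-,c})\cdot\psi\quad\text{for all }\psi\in H^1(\hat P).
\]
These identities telescope along $c$, so $\sum_P\tau_{P,c}$ is a self-stress in $\hat c$. Testing \eqref{EL} with $\chi_P\psi$ gives
\[
\int\chi_P\sigma:e(\psi)=-\int\sigma\nabla\chi_P\cdot\psi=\sum_c\int\tau_{P,c}:e(\psi),
\]
so $\chi_P\sigma-\sum_c\tau_{P,c}$ is a self-stress in $\hat P$. These two families add up to $\sigma$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Lemmas~\ref{close} and~\ref{open} and Young's inequality,
\begin{align*}
\G_\Gamma(v)-\G_\Gamma(u)&=\int\A e(\phi):e(\phi)+2\int\sigma:e(\phi)+M\HH^2(J_v\setminus K)-\frac1M\HH^2(K\setminus J_v)\\
&\ge\frac1C\int|e(\phi)|^2+(M-C)\HH^2(J_v\setminus K)-\frac CM\EE.
\end{align*}
This is nonnegative for large $M$. Hence $u$ is a minimizer for every choice of $(z_J)$ satisfying \eqref{far}.

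Let $x\in X_0$. For each $J$, the point $x$ lies in a cube $R$ of level $J$. The set $V_R\subset V^J$ is within $C\Lambda^{-J}$ of $x$ and has volume at least $\Lambda^{-3J}/C$. The components of $V^J\cap\Omega$ are components of $\Omega\setminus K$, and their inradii are at most $C\Lambda^{-J}$. This proves (i).

For even $J$, let $z_J$ be constants forming a dense sequence in the unit ball, which gives (iii). For odd $J$, let $z_J$ be a rotation with angular velocity of modulus $L\exp(\Lambda^J)$ about an axis at distance $3$ from $\kappa Q_*$. Then $|u|$ and $|\nabla u|$ are at least $\exp(\Lambda^J)$ on $V^J$, which gives (ii). Taking instead $z_J=0$ for odd $J$ produces a bounded minimizer which still satisfies (iii).
\end{proof}

\end{document}
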